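# The exact systematic error in the Monte Carlo approximation of homogenized coefficients, without ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The homogenized coefficient of i.i.d. conductances on $\mathbb Z^d$ can be estimated from the squared displacements at time $t$ of independent random walks. For uniformly elliptic conductances, Gloria and Mourrat bounded the bias of this method by $Ct^{-1}\ln^q t$ if $d=2$ and by $Ct^{-1}$ if $d\ge3$, and conjectured that $q=1$ is optimal. We determine the bias to leading order for every non-constant, supercritical law on $[0,\infty)$ with finite mean. In dimension $2$ it is equivalent to $\kappa\,t^{-1}\ln t$, with an explicit $\kappa>0$. In higher dimensions it is of exact order $t^{-1}$, and we identify the constant. The main step is a proof of the optimal moment bounds on the corrector in this generality. A large deviation estimate with universal constants completes the error analysis.

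## 1. Main result and structure of the proof

### 1.1. Main result

Let $d\ge2$. An environment is a family $\omega=(\omega_e)$ of conductances indexed by the edges of $\mathbb Z^d$. Its law is $\mathbb P$, and $(\theta_x)$ denotes the translations. We assume:

- (A1) the $\omega_e$ are i.i.d. in $[0,\infty)$ and not almost surely constant;
- (A2) $\mathbb P[\omega_e>0]>p_c(d)$, the threshold of bond percolation;
- (A3) $\mathbb E[\omega_e]<\infty$.

Put $p_\omega(x)=\sum_{y\sim x}\omega_{x,y}$ and $p=p_\omega(0)$. The walk $(Y(t))_{t\in\mathbb N}$ starts at $0$ and jumps from $x$ to $y$ with probability $\omega_{x,y}/p_\omega(x)$. It stays put if $p=0$. The tilted law is $d\tilde{\mathbb P}=p\,d\mathbb P/\mathbb E[p]$, and $\tilde{\mathbb P}_0$ is the joint law of environment and walk when $\omega\sim\tilde{\mathbb P}$.

Fix a unit vector $\xi$. By lattice symmetry the homogenized matrix is $\bar a\,\mathrm{Id}$, where
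$$\bar a=\inf_{f\in L^\infty}\mathbb E\sum_{i=1}^d\omega_{0,\mathbf e_i}\big(\xi_i+f(\theta_{\mathbf e_i}\omega)-f(\omega)\big)^2 .$$
Set
$$\sigma_t^2=t^{-1}\tilde{\mathbb E}_0[(\xi\cdot Y(t))^2],\qquad \sigma^2=2\bar a/\mathbb E[p].$$
It is classical that $\sigma_t^2\to\sigma^2$ [KV, DFGW].

Let $Y^{(1)},\dots,Y^{(n)}$ be independent walks in independent environments $\omega^{(k)}$. Two unbiased estimators of $\sigma_t^2$ are
$$\tilde A_n(t)=\frac1{nt}\sum_{k=1}^n(\xi\cdot Y^{(k)}(t))^2,\qquad \hat A_n(t)=\frac1{nt}\sum_{k=1}^n\frac{p(\omega^{(k)})}{\mathbb E[p]}(\xi\cdot Y^{(k)}(t))^2 .$$
The environments have law $\tilde{\mathbb P}$ in the first and law $\mathbb P$ in the second. To sample $\tilde{\mathbb P}$, choose uniformly an edge at the origin and size-bias its conductance.

**Theorem 1.1.** *Assume (A1)–(A3). There are constants $\kappa_d\in(0,\infty)$ and $\kappa_d'\in[0,\infty)$, given in (3.2) below, such that the function*
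$$\mu_d(t)=\begin{cases}\kappa_2\ln t,& d=2,\\ \kappa_d+\kappa_d'\,\mathbf 1_{\{t\text{ odd}\}},& d\ge3,\end{cases}$$
*satisfies*
$$\sigma_t^2-\sigma^2=(1+o(1))\,\frac{\mu_d(t)}t\qquad(t\to\infty).\tag{1.1}$$
*One has $\kappa'_d=0$ if $\mathbb P[\omega_e=0]=0$. Moreover, there is an absolute constant $c>0$ such that for every $\delta>0$, all $t\ge t_0(\delta)$, all $n\ge1$ and all $0<\varepsilon\le t$,*
$$\operatorname{Prob}\Big[\Big|\tilde A_n(t)-\sigma^2-\frac{\mu_d(t)}t\Big|\ge\frac{\delta\mu_d(t)+\varepsilon}t\Big]\le2\exp\Big(-\frac{cn\varepsilon^2}{t^2}\Big).\tag{1.2}$$
*If the conductances are bounded above, (1.2) also holds for $\hat A_n(t)$, with $c$ depending on their law.*

Assumption (A3) is needed to define the estimators. The strict inequality in (A2) cannot be relaxed (see Section 5).

Gloria and Mourrat [GM] assumed $0<\alpha\le\omega_e\le\beta$. They proved the upper bound $|\sigma_t^2-\sigma^2|\le Ct^{-1}\ln^qt$ for $d=2$, with $q$ depending on $\alpha$ and $\beta$, and the bound $Ct^{-1}$ for $d\ge3$. Under the same assumption, the optimal spectral exponents of Gloria, Neukamm and Otto [GNO], stated in continuous time, give the upper bound with $q=1$. See [EGMN, M2] for the numerical side.

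Beyond uniform ellipticity, bounds on the corrector were obtained for conductances in $\{0\}\cup[\alpha,1]$ by Dario [D], and under moment conditions in [GiM, AN]. The recent work of Gloria and Qi [GQ] gives the optimal growth when $\omega_e$ and $\omega_e^{-1}$ have sufficiently high moments. For general i.i.d. laws, the results we know of are qualitative [Ma, BP, ABDH].

Theorem 1.1 removes all these restrictions. It also replaces the upper bound by an equivalent, and so proves that $q=1$ is optimal for every non-constant law. To our knowledge, the planar equivalent had not been proved even under uniform ellipticity. It is an integrated form of the long-time tail predicted by Ernst, Machta, Dorfman and van Beijeren [EMDB].

### 1.2. Structure of the proof

We treat separately the systematic error $\sigma_t^2-\sigma^2$ (Theorem 3.1) and the random fluctuations (Theorem 4.1). Together these two results give Theorem 1.1.

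Section 2 expresses the systematic error exactly as the mean square increment of the corrector along the walk. The walk may be trapped for very long times, so we use no heat kernel estimate in the random environment. Instead, we compare the corrector with its own spatial average on the scale $\sqrt t$.

Section 3 estimates the difference. The edges of moderate conductance form an infinite cluster, and all other edges of positive conductance are grouped into small cells. We use cutoff functions that are constant on cells, and we compute the effect of resampling a conductance on the boundary of the surrounding cells. Very large and very small conductances then drop out of the estimates. The planar constant is identified by a Floquet–Bloch decomposition.

Several ideas come from earlier work.

- The decomposition of the environment is in the spirit of [Ma, BP, ABDH], and coarsened functions are used in [AD, D].
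- The combination of concentration and elliptic estimates is that of [GO]. Our scheme (Meyers-type estimates above a random scale, hole-filling, buckling) follows [DO, CGQ, GQ].
- Fourier analysis of the fibered operator appears in [CN].
- For uniformly elliptic coefficients, the covariance structure behind $\kappa_2$ is known from [BSW, MO, AKM, DGO].

*Notation.* An edge is *open* if $\omega_e>0$. We identify the edge from $x$ to $x+\mathbf e_i$ with $(x,i)$, so that a field is both a function on edges and a map $\mathbb Z^d\to\mathbb R^d$. We write $\nabla$ for the forward gradient, $\nabla^*\cdot$ for the backward divergence, and
$$|F|_\omega^2(x)=\sum_i\omega_{(x,i)}|F_i(x)|^2 .$$
Lattice distances are in the sup norm, $B(x,R)$ is the closed ball, and $M$ is the centered maximal operator. The norms of $\ell^2$ and $L^q(\mathbb P)$ are $\|\cdot\|$ and $\|\cdot\|_q$. Constants, including those in $\lesssim$, depend only on $d$, the law of $\omega_e$ and the exponents involved.

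A family of random variables is *tempered* if it is bounded in $L^q$ for every $q<\infty$. If $(R(x))_x$ is tempered and $1\le q<q'$, then Minkowski's and Hölder's inequalities give, for any $m$ and any random $W\ge0$,
$$\Big\|R(x)^m\!\!\sum_{y\in B(x,R(x))}\!\!W(y)\Big\|_q+\Big\|\!\sum_{y:\,x\in B(y,R(y))}\!\!R(y)^mW(y)\Big\|_q\lesssim\sup_y\|W(y)\|_{q'}.\tag{1.3}$$

## 2. An exact version of the Kipnis–Varadhan decomposition

We identify a random variable $f$ with the stationary function $f(x,\omega)=f(\theta_x\omega)$. Let $\mathcal H$ be the Hilbert space of stationary fields with $\|F\|_{\mathcal H}^2=\mathbb E|F|_\omega^2(0)<\infty$, where fields that agree on open edges are identified. Let $\mathcal H_{\rm pot}$ be the closure of the gradients of bounded stationary functions. By truncation, it contains the gradient of every stationary function whose gradient is in $\mathcal H$. Its elements are almost surely gradients on open edges.

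For $\zeta\in\mathbb R^d$, let $\nabla h_\zeta$ be the projection of $\zeta$ on $\mathcal H_{\rm pot}^\perp$. The function $h_\zeta$ is defined up to a constant on each open cluster, and
$$\nabla^*\cdot\omega\nabla h_\zeta=0,\qquad\langle\nabla h_\zeta,\nabla h_{\zeta'}\rangle_{\mathcal H}=\bar a\,\zeta\cdot\zeta'.$$
Write $h=h_\xi$. The corrector is $\phi(x)=h(x)-\xi\cdot x$.

The process $\omega(t)=\theta_{Y(t)}\omega$ is stationary and reversible under $\tilde{\mathbb P}_0$. Let $P$ be its transition operator and $\mathcal L=1-P$. Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\tilde{\mathbb P})$, and $e_f$ the spectral measure of $\mathcal L$ at $f$, which is carried by $[0,2]$. We have $\langle f,\mathcal Lf\rangle=\|\nabla f\|_{\mathcal H}^2/\mathbb E[p]$. Finally, put $\delta_tf=f(Y(t))-f(0)$.

The next proposition is essentially contained in [KV, DFGW, M1].

**Proposition 2.1.** *For $f\in L^2(\tilde{\mathbb P})$,*
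$$\tilde{\mathbb E}_0[(\delta_tf)^2]=2\langle f,(1-P^t)f\rangle.\tag{2.1}$$
*Whenever $\nabla f\in\mathcal H_{\rm pot}$,*
$$\tilde{\mathbb E}_0[(\delta_tf)^2]\le2t\,\|\nabla f\|_{\mathcal H}^2/\mathbb E[p].\tag{2.2}$$
*Moreover,*
$$t(\sigma_t^2-\sigma^2)=\tilde{\mathbb E}_0[(\delta_t\phi)^2].\tag{2.3}$$

*Proof.* Identity (2.1) follows from stationarity. Since $1-s^t\le t(1-s)$ on $[-1,1]$, it gives (2.2) for bounded stationary $f$. The general case follows by density.

The process $\delta_th$ is a martingale with stationary increments, and its variance is $t\sigma^2$. For bounded $f$, the martingale property gives $\tilde{\mathbb E}_0[f(\omega(0))\delta_th]=0$. Time reversal then gives $\tilde{\mathbb E}_0[f(\omega(t))\delta_th]=0$. Hence $\delta_th$ is orthogonal to $\delta_tf$, and by density to $\delta_t\phi$. As $\xi\cdot Y(t)=\delta_th-\delta_t\phi$, we obtain (2.3). ∎

## 3. The systematic error

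Let $I(x)$ be the indicator that $x$ belongs to the infinite open cluster, and let $\vartheta=\tilde{\mathbb E}[I(0)]>0$. The local drift is $\mathfrak d=p^{-1}\sum_{z\sim0}\omega_{0,z}\,\xi\cdot z$.

Let $\omega'$ be an independent copy of $\omega$. Let $\omega^e$ be $\omega$ with $\omega_e$ replaced by $\omega_e'$, and let $h^e$ be the function $h$ in the environment $\omega^e$. Order the edges lexicographically and put $\mathcal F_e=\sigma(\omega_b:b\le e)$. Define
$$\Gamma_e(\zeta)=(\omega_e-\omega_e')\,\nabla h_\zeta(e)\,\nabla h^e(e),\qquad \mathsf Q=\sum_{i,j}\mathbb E\Big[\mathbb E\big[\Gamma_{(0,i)}(\mathbf e_j)\,\big|\,\mathcal F_{(0,i)}\big]^2\Big].\tag{3.1}$$
We shall see in (3.18) that $\Gamma_e$ does not depend on the additive constants in $h_\zeta$ and $h^e$.

**Theorem 3.1.** *Under (A1)–(A3), the equivalent (1.1) holds with*
$$\kappa_2=\frac{\vartheta\,\mathsf Q}{4\pi\bar a^2},\qquad\text{and, for }d\ge3,\qquad\kappa_d=2\int_{(0,2)}\frac{de_{\mathfrak d}(\lambda)}{\lambda^2},\quad\kappa_d'=e_{\mathfrak d}(\{2\}).\tag{3.2}$$
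*These constants are finite, $\kappa_d>0$ for all $d\ge2$, and $\kappa'_d=0$ if $\mathbb P[\omega_e=0]=0$.*

### 3.1. Coarsening and the main estimate

Given $0<\alpha<\beta$, each edge has one of three *types*. It is closed if $\omega_e=0$, regular if $\omega_e\in[\alpha,\beta]$, and irregular otherwise. When regular edges are supercritical, let $\mathcal C$ be their infinite cluster. The *cells* are the connected components of the graph with vertex set $\mathbb Z^d$ whose edges are the open edges not in $\mathcal C$. Thus **every open edge between distinct cells belongs to $\mathcal C$**.

Fix exponents $1<s_1<s_2<2<s_3<s_1^*:=ds_1/(d-s_1)$. Then fix an integer $m\ge2d$ larger than $ds_1s_2/(s_2-s_1)$ and $2s_3/(s_3-2)$.

**Lemma 3.2.** *One can choose $\alpha,\beta$ and stationary tempered functions $r,\rho\ge1$, depending only on the types of the edges, such that regular edges are supercritical and almost surely:*

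*(a) the cell of $x$ is contained in $B(x,r(x))$;*

*(b) for $R\ge r(x)$, the ball $B(x,R)$ meets $\mathcal C$, and any two points of $\mathcal C\cap B(x,R)$ are joined by a path of $\mathcal C$ inside $B(x,10R)$;*

*(c) $\rho$ is $\frac1{20}$-Lipschitz, and for $R\ge\rho(x)$,*
$$\operatorname{avg}_{B(x,R)}r^m\lesssim1,\qquad\max_{B(x,4R)}r\le R/100 .$$

The proof is in Section 3.3. By (c),
$$r(y)\le\max(\rho(x),|y-x|)/100\quad\text{for all }x,y.\tag{3.3}$$

Let $\mathsf c(x)$ be the first point of the cell of $x$, and $\pi(x)$ the point of $\mathcal C$ closest to $x$. Here and below, choices are made lexicographically. Write $\tilde u=u\circ\pi$.

For each edge $b=(x,i)$, choose a shortest path $\gamma_b$ in $\mathcal C\cap B(x,30r(x))$ from $\pi(x)$ to $\pi(x+\mathbf e_i)$. Let $TF(b)$ be the oriented sum of $F$ along $\gamma_b$. Then $T\nabla u=\nabla\tilde u$. Using (1.3),
$$|TF|(x)\lesssim\sum_{B(x,30r(x))}|F|_\omega,\qquad\|TF\|_{s_1}\lesssim\|F\|_{\mathcal H}\quad(F\in\mathcal H).\tag{3.4}$$

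We work with a modified corrector:
$$\chi=h-\xi\cdot\mathsf c,\qquad\Xi=\nabla(\xi\cdot\mathsf c).$$
On open edges, $\Xi$ vanishes outside $\mathcal C$, so $|\Xi|_\omega(x)\lesssim r(x)+\sum_ir(x+\mathbf e_i)$. Since $\mathsf c(x)-x$ is stationary, $\Xi-\xi$ and $\nabla\chi$ belong to $\mathcal H_{\rm pot}$. Finite open clusters are cells and $h$ is constant on them, so $\nabla\chi=0$ there.

For a deterministic, finitely supported field $g$, set
$$\ell_g(u)=\sum_xg(x)\cdot\nabla\tilde u(x).$$

Let $\mathsf p_t$ be the $t$-step kernel of the lazy simple random walk $1+\Delta/(4d)$. Put $\mathsf G_t=\frac1{4d}\sum_{n<t}\mathsf p_n$ and $g_t=\nabla\mathsf G_t$, so that $-\Delta\mathsf G_t=\mathbf 1_{\{0\}}-\mathsf p_t$. With $\epsilon(k)=\sum_j|e^{ik_j}-1|^2$, the Fourier transform of $\mathsf G_t$ is $(1-(1-\epsilon/4d)^t)/\epsilon$. By Plancherel's formula, $\|\mathsf p_t\|^2\lesssim t^{-d/2}$, and $g_t$ converges in $\ell^2$ if $d\ge3$. If $d=2$,
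$$\sum_xg_{t,i}(x)g_{t,j}(x)=\delta_{ij}\frac{\ln t}{8\pi}+O(1),\qquad\|\nabla g_t\|\le2,\qquad\|\mathsf G_t\|^2\lesssim t.\tag{3.5}$$

Define the stationary functions
$$\psi_t=\tilde\chi-\mathsf p_t*\tilde\chi=-\nabla^*\cdot(\mathsf G_t*\nabla\tilde\chi),\qquad f_0(x)=\xi\cdot(\mathsf c(x)-x)+I(x)(\chi(x)-\tilde\chi(x)).$$
Note that $\psi_t(0)=\ell_{g_t}(\chi)$.

**Proposition 3.3.** *Assume (A1)–(A3).*

*(i) For all $q\in[1,\infty)$, all edges $e$ and all $g$, one has $\mathbb E[(1+\omega_e)|\ell_g(\chi)|^q]\lesssim\|g\|^q$.*

*(ii) The variable $f_0$ has all moments under $\mathbb P$ and under $\tilde{\mathbb P}$.*

*(iii) If $d=2$, then $\bar a>0$, $0<\mathsf Q<\infty$, and $\mathbb E[\psi_t^2]\sim\mathsf Q\ln t/(8\pi\bar a^2)$.*

We first deduce the theorem from this proposition.

### 3.2. Proof of Theorem 3.1

Put $f_t=f_0+I\psi_t$, which is in $L^2(\tilde{\mathbb P})$. On open edges, $\nabla\phi-\nabla f_t=I\,(\mathsf p_t*\nabla\tilde\chi)$. Hence (i) gives
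$$\|\nabla\phi-\nabla f_t\|_{\mathcal H}^2\lesssim t^{-d/2}.\tag{3.6}$$

*The case $d\ge3$.* By (i), $f_t$ converges in $L^2(\tilde{\mathbb P})$ to some $f$. By (3.6), $\nabla f=\nabla\phi$. Since $h$ is harmonic, $\mathcal Lf=\mathfrak d$. By (2.1), (2.3) and dominated convergence,
$$t(\sigma_t^2-\sigma^2)=2\int\big(1-(1-\lambda)^t\big)\,de_f(\lambda)=2e_f((0,2))+4e_f(\{2\})\mathbf 1_{\{t\text{ odd}\}}+o(1).$$
Since $de_{\mathfrak d}=\lambda^2de_f$, these are the constants in (3.2).

A solution of $Pw=-w$ satisfies $w(x)=-w(y)$ across each open edge. If all edges are open, $w$ is invariant under $\theta_{2\mathbf e_1}$, hence constant, hence zero. In that case $\kappa_d'=0$.

Suppose that $\kappa_d=0$. Then $P\mathfrak d=-\mathfrak d$. By symmetry we may assume $\xi_1=\max_j|\xi_j|$. On $\{\omega_{0,\mathbf e_1}>0\}$ we have $\mathfrak d(0)=-\mathfrak d(\mathbf e_1)$ almost surely. The left side is strictly decreasing in $\omega_{0,-\mathbf e_1}$, while the right side does not depend on this variable. This contradicts (A1).

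*The case $d=2$.* Put $z_t=\psi_t/\sqrt{\ln t}$ and $y_t=Iz_t$. By (i) and (3.5), $z_t$ is bounded in every $L^q(\mathbb P)$ and every $L^q(\tilde{\mathbb P})$. Since $\nabla\psi_t=\nabla\tilde\chi-\mathsf p_t*\nabla\tilde\chi$, we also have $\nabla z_t\to0$ in every $L^q(\mathbb P)$ and in $\mathcal H$. Proposition 2.1, (ii) and (3.6) give
$$\big(t(\sigma_t^2-\sigma^2)\big)^{1/2}=\big(2\ln t\,\langle y_t,(1-P^t)y_t\rangle\big)^{1/2}+O(1).\tag{3.7}$$

We need the following observation. If $V_t$ is bounded in $L^2(\mathbb P)$ and in $L^2(\tilde{\mathbb P})$, and $\|\nabla V_t\|_1\to0$, then
$$\tilde{\mathbb E}[IV_t]-\vartheta\,\mathbb E[V_t]\to0.\tag{3.8}$$
Indeed, up to an error that is small uniformly in $t$, we may replace $Ip/\mathbb E[p]$ by the bounded variable $J=I\mathbf 1_{\{p\le K\}}p/\mathbb E[p]$, with $K$ large. Replacing $J$ by its average over a fixed ball changes $\mathbb E[JV_t]$ by $o(1)$. By the ergodic theorem, this average is close to $\mathbb E[J]$ in $L^2$ when the ball is large. This proves (3.8).

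Taking $V_t=z_t^2$ and using (iii), we get $2\langle y_t,y_t\rangle\to\kappa_2$. It remains to show that $\langle y_t,P^ty_t\rangle\to0$.

Let $w_t=P^t\mathbf 1_{[0,1]}(P)y_t$. By the spectral theorem, $w_t$ is bounded in $L^2(\tilde{\mathbb P})$, and
$$|\langle y_t,P^ty_t-w_t\rangle|\le\langle y_t,\mathcal Ly_t\rangle\to0,\qquad\|\nabla w_t\|_{\mathcal H}\lesssim t^{-1/2}.$$
Let $u_t$ be $w_t$ truncated at $\pm K$. The $L^4$ bound on $y_t$ gives $|\langle y_t,w_t-u_t\rangle|\lesssim K^{-1/2}$. We may therefore fix $K$ and consider $\langle y_t,u_t\rangle$.

The gradient of $u_t$ tends to zero in probability on each open edge. On $\{I(0)=1\}$, the origin is joined to $\pi(0)$ by an open path that does not depend on $t$. Hence the bounded variable $I(u_t-\tilde u_t)$ tends to zero in probability. Also $\|\nabla\tilde u_t\|_{s_1}\lesssim t^{-1/2}$ by (3.4). Applying (3.8) to $z_t\tilde u_t$, we find
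$$\langle y_t,u_t\rangle=\vartheta\,\mathbb E[z_t\tilde u_t]+o(1).$$
Finally, by (i) and (3.5),
$$|\mathbb E[\psi_t\tilde u_t]|=|\mathbb E[(\mathsf G_t*\nabla\tilde\chi)\cdot\nabla\tilde u_t]|\lesssim\|\mathsf G_t\|\,t^{-1/2}\lesssim1 .$$
Dividing by $\sqrt{\ln t}$ completes the proof. ∎

### 3.3. Auxiliary results

*Proof of Lemma 3.2.* For Bernoulli bond percolation, let $U(x,n)$ be the following event: $B(x,n)$ is connected to $\partial B(x,8n)$, and any two paths of diameter at least $n$ in $B(x,8n)$ are connected inside $B(x,10n)$. In the supercritical phase, $U(x,n)$ fails with probability at most $Ce^{-cn}$ (see [PP] and [AP, Section 2]).

Call $z\in\mathbb Z^d$ *good* if $U(Lz,L)$ holds for the open edges and $B(Lz,10L)$ contains no irregular edge. Choose $L$ large, then $\alpha$ small and $\beta$ large. Regular edges are then supercritical, and bad sites form a finitely dependent field of arbitrarily small density. Thus the probability that a given site belongs to a $*$-connected set of $j$ bad sites is at most $Ce^{-j}$.

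The long paths associated with neighboring good sites are connected by regular edges. So if $z$ lies in an infinite cluster of good sites, every open path of diameter at least $L$ in $B(Lz,8L)$ lies in $\mathcal C$.

Suppose that an open path joins $x$ to $\partial B(x,n)$, with $n\ge2L$, and uses no edge of $\mathcal C$. The indices $z$ of the blocks $Lz+[0,L)^d$ that it visits form a connected set $S$, which meets no infinite good cluster. A minimal set of bad sites separating $S$ from infinity is the inner boundary of a finite connected set that contains $S$ and has connected complement. Such a boundary is $*$-connected [T]. It surrounds $S$ and has diameter at least $n/L-1$. The probability that such a path exists is therefore at most $Ce^{-cn}$.

Let $E(x,n)$ be the event that both of the following hold:

- $U(x,n)$ holds for the regular edges;
- every open path in $B(x,n)$ from $x$ to $\partial B(x,n)$ contains a regular edge whose regular cluster reaches $\partial B(x,8n)$.

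This event depends only on the types of the edges in $B(x,10n)$, and it fails with probability at most $Ce^{-cn}$. Let $r(x)$ be the least $n_0\ge1$ such that $E(x,n)$ holds for all $n\ge n_0$. Then $r$ is tempered. For $n\ge r(x)$, the long regular paths at consecutive scales are connected to each other. Hence every regular path of diameter at least $n$ in $B(x,8n)$ lies in $\mathcal C$. This gives (a) and (b).

For (c), note that $r^m\le S:=1+\sum_n(n+1)^m\mathbf 1_{E(\cdot,n)^c}$. For the $n$-th term, split $\mathbb Z^d$ into $O(n^d)$ sublattices on which the events are independent, and apply the Marcinkiewicz–Zygmund inequality. For every $q\ge2$,
$$\big\|\operatorname{avg}_{B(x,R)}S-\mathbb E[S]\big\|_q\lesssim R^{-d/2}\sum_nn^{m+d}e^{-cn/q}\lesssim R^{-d/2}.$$
Fix a large constant $R_0$. Let $\rho_0(x)$ be the least integer $R\ge R_0$ from which all averages of $r^m$ centered at $x$ are at most $\mathbb E[S]+1$. By a union bound, $\rho_0$ is tempered. So is $\rho(x)=\sup_y(\rho_0(y)-|x-y|/20)$. The bound on $\max r$ follows from the bound on averages, since $m\ge2d$ and $R_0$ is large. ∎

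For a fixed center $x$, write $[f]_{s,R}=(\operatorname{avg}_{B(x,R)}|f|^s)^{1/s}$. Let $\mathsf A_L$ be the operator of averaging over balls of radius $L$.

**Lemma 3.4.** *There are $\tau,\varepsilon_0\in(0,1)$ with the following property. Let $\nabla^*\cdot\omega(\nabla u-G)=0$ and $X=|\nabla u|_\omega$. Then, for $R\ge\rho(x)$,*
$$[X]_{2,R}\lesssim[X]_{s_2,4R}+[|G|_\omega]_{2,4R},\tag{3.9}$$
$$[X]_{2,R}\le\tfrac12[X]_{2,4R}+C[\mathsf A_{\tau R}\nabla\tilde u]_{s_1,2R}+C[|G|_\omega]_{2,4R}.\tag{3.10}$$
*If $[|G|_\omega]_{2,R}\lesssim1$ for all $R\ge\rho(x)$, then for all such $R$,*
$$X(x)^2\lesssim(\rho(x)/R)^{\varepsilon_0}R^d\,(1+[X]_{2,R}^2).\tag{3.11}$$

*Proof.* Let $\zeta_0$ be a $C/R$-Lipschitz cutoff that equals $1$ on $B(x,1.3R)$ and vanishes outside $B(x,1.7R)$. Put $\zeta=\zeta_0\circ\mathsf c$. Then $\zeta=1$ on $B(x,R+1)$, and $\zeta=0$ outside $B(x,2R-1)$.

An open edge $\{y,y'\}$ on which $\nabla\zeta\ne0$ belongs to $\mathcal C$. Its conductance is therefore at most $\beta$, and $u=\tilde u$ at both endpoints. On such an edge, $|\nabla\zeta|\lesssim(r(y)+r(y'))/R$. Test the equation with $\zeta^2(u-c)$, where $c$ is the mean of $\tilde u$ on $B(x,2R)$. Young's inequality, Hölder's inequality and Lemma 3.2(c) give
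$$[X]_{2,R}\lesssim R^{-1}[\tilde u-c]_{s_3,2R}+[|G|_\omega]_{2,2R}.$$

By (3.4), $|\nabla\tilde u|\lesssim r^dM(X\mathbf 1_{B(x,4R)})$ on $B(x,3R)$. Hölder's inequality and the maximal inequality yield $[\nabla\tilde u]_{s_1,3R}\lesssim[X]_{s_2,4R}$. The Sobolev–Poincaré inequality now gives (3.9).

For (3.10), interpolate and use the Sobolev–Poincaré inequality again. For any $\delta>0$,
$$[\tilde u-c]_{s_3,2R}\le\delta R[\nabla\tilde u]_{s_1,2R}+C_\delta[\tilde u-c]_{s_1,2R}.$$
Writing $\tilde u=(\tilde u-\mathsf A_{\tau R}\tilde u)+\mathsf A_{\tau R}\tilde u$, we also have
$$[\tilde u-c]_{s_1,2R}\lesssim\tau R[\nabla\tilde u]_{s_1,3R}+R[\mathsf A_{\tau R}\nabla\tilde u]_{s_1,2R}.$$
Choose $\delta$ small, then $\tau$ small.

For (3.11), let $\mathsf E(R)=\sum_{B(x,R)}X^2$ and let $K$ be a large constant. Apply (3.9) at radius $KR$, and split its first term on the right into the contributions of $B(x,R)$ and of the complement. By Hölder's inequality, the former carries a factor $K^{-d(1/s_2-1/2)}$ and can be absorbed. This gives
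$$\mathsf E(R)\lesssim\mathsf E(4KR)-\mathsf E(R)+R^d .$$
Hence $\mathsf E(R)\le\lambda\mathsf E(4KR)+CR^d$ for some $\lambda\in[\frac12,1)$. Iterate from $R=\rho(x)$. ∎

Define the *slope* of $F\in\mathcal H$ by $\mathsf s(F)=\mathbb E[TF(0)]$. It is continuous by (3.4), and it vanishes on $\mathcal H_{\rm pot}$. Since $\pi(x)-x$ is stationary and integrable, $\mathsf s(\zeta)=\zeta$ for constant fields. In particular $\mathsf s(\nabla h_\zeta)=\zeta$, so $\bar a>0$.

**Lemma 3.5.** *If $F\in\mathcal H$ is almost surely a gradient on open edges, then $F\in\mathsf s(F)+\mathcal H_{\rm pot}$.*

*Proof.* Subtract $\mathsf s(F)$ and project on $\mathcal H_{\rm pot}^\perp$. We may thus assume that $F=\nabla u$, with $u$ harmonic and $\mathbb E[\nabla\tilde u]=0$. Let $R\to\infty$ in (3.10) with $G=0$. The ergodic theorem gives $\|F\|_{\mathcal H}\le\frac12\|F\|_{\mathcal H}$. ∎

For fixed $\omega$, let $\ell^2_\omega$ be the space of fields with $\sum|F|_\omega^2<\infty$. Let $\Pi$ be the orthogonal projection on the closure of the gradients of finitely supported functions, and put $\mathcal D=\{u:\nabla u\in\operatorname{Ran}\Pi\}$.

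For finitely supported $g$, let $G_g=\omega^{-1}T^*g$. This field is supported on $\mathcal C$, and $\ell_g(u)=\sum_b\omega_bG_g(b)\nabla u(b)$. Define $v_g$ by $\nabla v_g=\Pi G_g$. By (3.3),
$$|G_g|_\omega(x)\lesssim\sum_{B(x,\rho(x))}|g|.\tag{3.12}$$

**Lemma 3.6.** *There is $q_0$ such that for $q_0\le q<q'$ and any random $W\ge0$, possibly depending on $\omega'$,*
$$\Big\|\sum_xW(x)|\nabla v_g|_\omega^2(x)\Big\|_q\lesssim\|g\|^2\sup_x\|W(x)\|_{q'}.$$

*Proof.* Put $M_\rho f(x)=\sup_{R\ge\rho(x)}\operatorname{avg}_{B(x,R)}f$. We first prove that, for a deterministic small $\varepsilon>0$, every nonzero $f\ge0$ in $\ell^2$, and $w=M_\rho f$,
$$\sum w^\varepsilon|\Pi G|_\omega^2\lesssim\sum w^\varepsilon|G|_\omega^2.\tag{3.13}$$

The function $w$ is positive and tends to zero at infinity. Since $\rho$ is Lipschitz, there is $C_0$ such that $C_0^{-1}\le w(y)/w(x)\le C_0$ for $y\in B(x,4\rho(x))$. Given $\lambda>0$, consider the $\frac1{20}$-Lipschitz function
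$$R_x=\max\big(\rho(x),\tfrac1{20}\operatorname{dist}(x,\{w\le\lambda\})\big).$$
If $w(x)>\lambda$, then $w>\lambda/C_0$ on $B(x,4R_x)$. If $w(x)>C_0\lambda$, then $w>\lambda$ on that ball.

There is a point $z$ with $w(z)\le\lambda$, $|z-x|\le20R_x$ and $\rho(z)\le2R_x$. Hence $f$ has average at most $C\lambda$ on every ball of radius at least $R_x$ centered in $B(x,4R_x)$. By the weak maximal inequality applied to $f\mathbf 1_{B(x,5R_x)}$, the set $\{w>K\lambda\}$ has density at most $C/K$ in $B(x,4R_x)$.

Let $X=|\Pi G|_\omega$ and $\gamma=2/s_2-1>0$. By (3.9) and Hölder's inequality,
$$\operatorname{avg}_{B(x,R_x)}X^2\lesssim\operatorname{avg}_{B(x,4R_x)}\big[(K^{-\gamma}+\mathbf 1_{\{w\le K\lambda\}})X^2+|G|_\omega^2\big].$$
Sum over $x\in\{w>\lambda\}$. Since $R_x$ and $R_y$ are comparable for $y\in B(x,4R_x)$, we get
$$\sum_{w>C_0\lambda}X^2\lesssim\sum_{w>\lambda/C_0}\big[(K^{-\gamma}+\mathbf 1_{\{w\le K\lambda\}})X^2+|G|_\omega^2\big].$$
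Integrate against $\varepsilon\lambda^{\varepsilon-1}d\lambda$ over $(0,\infty)$:
$$\sum w^\varepsilon X^2\le C\big(K^{-\gamma}+C_0^\varepsilon-K^{-\varepsilon}\big)\sum w^\varepsilon X^2+C\sum w^\varepsilon|G|_\omega^2.$$
The sums are finite because $w$ is bounded. Choosing $K$ large and then $\varepsilon=2/n$ with $n$ a large integer gives (3.13).

Since $\Pi$ is self-adjoint, (3.13) also holds with the weight $w^{-\varepsilon}$. An operator that is bounded on two weighted $L^2$ spaces is bounded for the geometric mean of the weights [SW]. Thus $\Pi$ is bounded for the weight $(w_1/w_2)^{1/n}$, where
$$w_2=M_\rho|g|,\qquad w_1=M_\rho(\rho^dW^nw_2).$$
Here $w_1\gtrsim W^nw_2$, and $|G_g|_\omega\lesssim\rho^dw_2$ by (3.12). Also $w_2\le\bar g:=M|g|$, which is deterministic with $\|\bar g\|\lesssim\|g\|$. Hölder's inequality and the maximal inequality in $\ell^2$ give
$$\sum W|\nabla v_g|_\omega^2\lesssim\sum w_1^{1/n}\rho^{2d}\bar g^{\,2-1/n}\lesssim\Big(\sum\rho^{2d}W^{2n}\bar g^2\Big)^{\frac1{2n}}\Big(\sum\rho^{4d}\bar g^2\Big)^{1-\frac1{2n}}.$$
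As $\rho$ is tempered, Hölder's and Minkowski's inequalities in probability conclude the proof, with $q_0=2n$. ∎

We now complexify $\mathcal H$. For $k$ in the torus $\mathbb T^d$, let $\nabla^k_jf=e^{ik_j}f\circ\theta_{\mathbf e_j}-f$. Let $\Pi_k$ be the orthogonal projection of $\mathcal H$ on the closure $V_k$ of $\nabla^kL^\infty$.

**Lemma 3.7.** *Let $F\in\mathcal H$, and let $\eta(x)=\int e^{ik\cdot x}\hat\eta(k)\,dk$ be deterministic and in $\ell^2$, where $dk$ is the normalized measure. Then*
$$\Pi(\eta F)(x)=\int e^{ik\cdot x}\hat\eta(k)\,(\Pi_kF)(x)\,dk.$$
*If $k\to0$ and $k/|k|\to\nu$, then, strongly in $\mathcal H$,*
$$\Pi_kF\to\Pi_0F+\bar a^{-1}\langle F,\nabla h_\nu\rangle_{\mathcal H}\nabla h_\nu.\tag{3.14}$$

*Proof.* The map $G\mapsto\hat G(k)=\sum_xe^{-ik\cdot x}G(x,\theta_{-x}\omega)$ is unitary from the random fields with $\mathbb E\sum|G|_\omega^2<\infty$ onto $L^2(\mathbb T^d;\mathcal H)$. It sends $\eta F$ to $\hat\eta F$, and $\nabla$ to $\nabla^k$. Testing against bounded random functions supported at one point shows that $\Pi G=0$ almost surely if and only if $\hat G(k)\perp V_k$ for almost every $k$. So this map turns $\Pi$ into $(\Pi_k)_k$, which is the first claim.

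The right side of (3.14) is the projection of $F$ on $V=\mathcal H_{\rm pot}+\mathbb C\nu$. By (A3), $\nabla^kf\to\nabla f$ for bounded $f$, and $\nabla^k1/(i|k|)\to\nu$. Therefore any weak limit point $\Phi$ of $\Pi_kF$ satisfies $F-\Phi\perp V$. It suffices to show that $\Phi\in V$, since strong convergence then follows from $\|\Pi_kF\|^2_{\mathcal H}=\langle\Pi_kF,F\rangle_{\mathcal H}$.

Write $\Phi$ as the weak limit of a bounded sequence $\Phi_k=\nabla^kf_k$. The field $e^{ik\cdot x}\Phi_k$ is a gradient, so its sum along any cycle vanishes. Fix a cycle, and pass to the weak limit on the event that its conductances exceed a given $\delta>0$. This shows that $\Phi$ is a gradient on open edges.

Next, the function $f_k^\pi(x)=e^{ik\cdot(\pi(x)-x)}f_k(\pi(x))$ is stationary, and
$$\mathbb E[T(e^{ik\cdot x}\Phi_k)(0)]=(e^{ik_j}-1)_{j}\;\mathbb E[f_k^\pi].$$
By (1.3), the left side equals $\mathsf s(\Phi_k)+O(|k|)$, so it tends to $\mathsf s(\Phi)$. Thus $\mathsf s(\Phi)\in\mathbb C\nu$, and Lemma 3.5 gives $\Phi\in V$. ∎

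Finally, we shall use the moment version of the Efron–Stein inequality [BBLM, Theorem 2]. If $q\ge1$, $Z\in L^{2q}$ and $Z^e=Z(\omega^e)$, then
$$\|Z-\mathbb EZ\|_{2q}^2\lesssim\Big\|\sum_e(Z-Z^e)^2\Big\|_q.$$
It extends from finitely to countably many variables by conditioning and Jensen's inequality.

### 3.4. Proof of Proposition 3.3

*Step 1. Approximate correctors.*

Let $\hat\eta_N$ be a bounded even probability density supported in $\{|k|\le1/N,\ |k\cdot\xi|\le|k|/N\}$. Then $\eta_N$ is real and in $\ell^2$, $|\eta_N|\le1$, and $\eta_N\to1$ pointwise. Define $\chi_N\in\mathcal D$ by
$$\nabla\chi_N=-\Pi(\eta_N\Xi).$$
For fixed $N$, the total energy $\sum|\nabla\chi_N|_\omega^2\le\sum\eta_N^2|\Xi|_\omega^2$ has all moments.

We have $\Pi_0\Xi=-\nabla\chi$ and $\langle\Xi,\nabla h_\nu\rangle_{\mathcal H}=\bar a\,\xi\cdot\nu$. By (3.14), $\Pi_k\Xi\to-\nabla\chi$ uniformly on the support of $\hat\eta_N$. Lemma 3.7 therefore gives
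$$\sup_{N,x}\mathbb E|\nabla\chi_N|_\omega^2(x)\lesssim1,\qquad\mathbb E|\nabla\chi_N-\nabla\chi|_\omega^2(x)\to0\quad\text{for every }x.\tag{3.15}$$

In Steps 2 and 3, $(u,\eta)$ is either $(\chi_N,\eta_N)$ or $(\chi,1)$. In both cases $H=\eta\,\Xi+\nabla u$ satisfies $\nabla^*\cdot\omega H=0$.

*Step 2. Resampling one conductance.*

Fix $e=(x,i)$, and use primes for the objects built from $\omega^e$. One of $\mathcal C,\mathcal C'$ contains the other. Let $D$ be the union of the cells of the two endpoints of $e$, in the environment with the smaller cluster. The larger cluster adds at most $e$ and a finite regular cluster attached to $e$, which lies in $D$. Consequently:

- $D$ is a union of cells in both environments;
- outside $D$, the cells agree, and so do the vertex sets of $\mathcal C$ and $\mathcal C'$;
- the set $\partial D$ of open edges with exactly one endpoint in $D$ is contained in $\mathcal C\cap\mathcal C'$.

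Moreover, $\pi(y)=\pi'(y)$ unless one of these two points lies in $D$.

Let $o$ be the point of $\mathcal C\cap\mathcal C'$ closest to $x$, and let $R=R_e=\max(\rho(x),\rho'(x))$. By (3.3), the ball $B(x,R/10)$ contains $o$, the set $D$, the points where $\pi(y)$ or $\pi'(y)$ is in $D$, their images under $\pi$ and $\pi'$, and all neighbors of these. By Lemma 3.2(b), any function $f$ with $f(o)=0$ satisfies
$$|f|\lesssim\sum_{B(x,R)}|\nabla f|_\omega\quad\text{on }\mathcal C\cap B(x,R/10),$$
and likewise with primes. Normalize $u$, $u'$ and $v=v_g$ to vanish at $o$. Write $\hat f=f\mathbf 1_{D^c}$ and $w=\hat u-\hat u'$.

Let $f$ be in $\mathcal D$ or in $\mathcal D'$, with $f(o)=0$, and let $f_n$ be finitely supported approximations of $f$ in the corresponding energy norm. The functions $f_n\mathbf 1_{D^c}+f_n(o)\mathbf 1_D$ are finitely supported and constant on $D$. Their gradients converge to $\nabla\hat f$ in both environments. Hence $\mathcal D=\mathcal D'$.

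On open edges with no endpoint in $D$, we have $H-H'=\nabla w$. If $w\in\mathcal D$, we may test the equations for $H$ and $H'$ with the functions above and pass to the limit. This gives
$$\sum_b\omega_b\nabla\hat f\,(H-H')=0\qquad(f\in\mathcal D,\ f(o)=0).\tag{3.16}$$

For $u=\chi_N$ we do have $w\in\mathcal D$. Taking $f=w$ in (3.16) bounds the energy of $w$ by a finite sum over $\partial D$. By (3.15), along a subsequence this sum converges almost surely, and so does $\nabla w$ on each open edge. By weak compactness, $w\in\mathcal D$ also for $u=\chi$.

Let $Z=\ell_g(u)$ and $\varphi=u\circ\pi-u'\circ\pi'-w\circ\pi$. This function vanishes unless $\pi(y)$ or $\pi'(y)$ is in $D$. We have
$$Z-Z^e=\sum g\cdot\nabla\varphi+\ell_g(w),\qquad\ell_g(w)=\sum_b\omega_b\nabla v\,\nabla w.$$
Subtracting (3.16) with $f=v$ cancels all terms outside $\partial D$. Thus
$$Z-Z^e=\Lambda_e(g,\nabla v):=\sum g\cdot\nabla\varphi+\sum_{b\in\partial D}\omega_b\big[\nabla v\,\nabla w-\nabla\hat v\,(H-H')\big].$$
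This expression is linear in the pair $(g,\nabla v)$. It makes sense for any field $g$ and any function $v$, normalized by $v(o)=0$. It only involves values on $\mathcal C$ and $\mathcal C'$, so
$$\Lambda_e(g,\nabla v)^2\le K_e\sum_{B(x,R)}\big(|g|^2+|\nabla v|_\omega^2\big),\qquad K_e=CR^C\Big(1+\sum_{B(x,R)}\big(|\nabla u|_\omega^2+|\nabla u'|_{\omega^e}^2\big)\Big).\tag{3.17}$$

We record two more identities for $u=\chi$. Take $h=\chi+\xi\cdot\mathsf c$, $h'=\chi'+\xi\cdot\mathsf c'$ and $f=h-h'$. Then $\hat f=w$, $f\in\mathcal D$ and $H-H'=\nabla f$.

First, let $g$ be a constant $\zeta$, so that $\sum g\cdot\nabla\varphi=0$, and let $v=h_\zeta$. The bracket in $\Lambda_e$ vanishes on open edges outside $\partial D$, and it equals $\nabla(h_\zeta\mathbf 1_D)\nabla f-\nabla h_\zeta\nabla(f\mathbf 1_D)$. The equations for $h_\zeta$, $h$ and $h'$ then give
$$\Lambda_e(\zeta,\bar a^{-1}\nabla h_\zeta)=-\bar a^{-1}\sum_b\omega_b\nabla(h_\zeta\mathbf 1_D)\nabla h'=-\bar a^{-1}\Gamma_e(\zeta).\tag{3.18}$$

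Second, suppose that $\omega_e>\omega_e'$. The equations for $h$ and $h'$ say that $f$ minimizes over $\mathcal D$ the convex functional
$$J(f_1)=\sum_b\omega^e_b|\nabla f_1|^2+(\omega_e-\omega_e')\big(\nabla h'(e)+\nabla f_1(e)\big)^2.$$
Testing the Euler–Lagrange equation with $f$ gives $J(f)=\Gamma_e(\xi)$. The competitor $-(h'-h'(o))\mathbf 1_D$ makes the last term of $J$ vanish. Therefore
$$\Gamma_e(\xi)=J(f)\le\Theta^2:=CR^C\sum_{B(x,R)}|\nabla h'|^2_{\omega^e}.\tag{3.19}$$

*Step 3. Moment bounds under $\mathbb P$.*

Put $X=|\nabla u|_\omega$ and $\mathcal N_q=1+\sup_x\|X(x)^2\|_q$. Write $x_e$ for the base point of $e$. By (3.17),
$$\sum_e(Z-Z^e)^2\le\sum_yW(y)\big(|g|^2+|\nabla v_g|_\omega^2\big)(y),\qquad W(y)=\sum_{e:\,y\in B(x_e,R_e)}K_e .$$
By (1.3), Lemma 3.6 and the Efron–Stein inequality,
$$\|\ell_g(u)-\mathbb E\ell_g(u)\|_{2q}^2\lesssim\|g\|^2\mathcal N_{q'}\qquad(q_0\le q<q').\tag{3.20}$$

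Take $u=\chi_N$, for which $\mathcal N_{q'}<\infty$. Lemma 3.4 applies with $G=-\eta_N\Xi$, and $[|G|_\omega]_{2,R}\lesssim1$ for $R\ge\rho(x)$. By (3.15) and (3.4), $|\mathbb E\nabla\tilde u|\lesssim1$. Applying (3.20) to normalized indicators of balls, we see that
$$S_R=[\mathsf A_{\tau R}(\nabla\tilde u-\mathbb E\nabla\tilde u)]_{s_1,2R}\quad\text{satisfies}\quad\|S_R\|_{2q}^2\lesssim R^{-d}\mathcal N_{q'}.$$
Since $X\in\ell^2$, we can iterate (3.10) to infinity. For $R\ge\rho(x)$ this gives
$$[X]_{2,R}\lesssim1+\sum_{j\ge0}2^{-j}S_{4^jR}.$$
By (3.11), $X(x)^2\le CR^{d-\varepsilon_0/2}$ unless $\rho(x)>\sqrt R$ or the last sum exceeds $1$. Put $\delta=\varepsilon_0/(2d)$. For every deterministic $R\ge1$,
$$\mathbb P\big[X(x)^2>CR^{d(1-\delta)}\big]\lesssim(R^{-d}\mathcal N_{q'})^q.$$
Choose $q<q'<q/(1-\delta)$. Integrating this tail bound gives $\mathcal N_{q'}\lesssim\mathcal N_{q'}^{1-\delta}$. So $\mathcal N_{q'}$ is bounded uniformly in $N$, and $q'$ can be taken arbitrarily large.

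By (3.15) and Fatou's lemma, $|\nabla\chi|_\omega$ is tempered. Hence so is $|\nabla h_\zeta|_\omega$ for every $\zeta$. Since $\mathsf s(\nabla\chi)=0$, the variable $\ell_g(\chi)$ is centered. Now (3.20) gives
$$\|\ell_g(\chi)\|_q\lesssim\|g\|\quad\text{for all }q<\infty.\tag{3.21}$$

*Step 4. Large conductances, and proof of (i) and (ii).*

For (i), it remains to bound $\mathbb E[\omega_e\mathbf 1_{\{\omega_e>\beta\}}|Z|^q]$, where $Z=\ell_g(\chi)$. Since $\omega_e'$ is independent of $\omega$, we may restrict to the event $A=\{\omega_e>\beta\ge\omega_e'\}$, at the cost of a constant factor.

On $A$, the edge $e$ is irregular for $\omega$. So $\mathcal C$, $\mathsf c$, $\pi$, $R$, $G_g$ and $\Theta$ do not depend on the value of $\omega_e$, and $\mathcal C\subseteq\mathcal C'$. By (3.19), the energy of $f=h-h'$ on $\mathcal C$ is at most $\Theta^2$. Writing $\chi=(h'-\xi\cdot\mathsf c)+f$, we get
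$$|Z|\le Z^*:=|\ell_g(h'-\xi\cdot\mathsf c)|+\Theta\|G_g\|_{\ell^2_\omega}\le|Z|+2\Theta\|G_g\|_{\ell^2_\omega}.$$
Conditionally on $A$, the variable $Z^*$ is independent of $\omega_e$. Also $\Theta$ is tempered, and by (3.12) so is $\|G_g\|_{\ell_\omega^2}/\|g\|$. With (A3) and (3.21),
$$\mathbb E[\omega_e|Z|^q\mathbf 1_A]\lesssim\mathbb E[(Z^*)^q\mathbf 1_A]\lesssim\|g\|^q.$$
This proves (i).

For (ii), suppose that $I(0)=1$. The open edges leaving the cell of $0$ belong to $\mathcal C$. By the maximum principle, $h(0)$ lies between the extreme values of $h$ on $\mathcal C\cap B(0,r(0)+1)$. In all cases, therefore,
$$|f_0(0)|\lesssim\rho(0)+\sum_{b\in\mathcal C\cap B(0,\rho(0))}|\nabla h(b)|.$$
This has all moments under $\mathbb P$. On $A$ we have $|\nabla h(b)|\le|\nabla h'(b)|+C\Theta$ for $b\in\mathcal C$. The resulting bound on $f_0$ has all moments and does not depend on the value of $\omega_e$. The argument used for (i) then gives $\mathbb E[\omega_e|f_0|^q]<\infty$, which proves (ii).

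*Step 5. The variance in dimension $2$.*

Let $g=g_t$, $v=v_g$ and $Z=\psi_t(0)$. Put $\check g=M|\nabla g|$. By (3.5), $\|\check g\|\lesssim1$, and
$$|g(y)-g(x)|\lesssim R^d\check g(x)\quad\text{for }y\in B(x,R).$$
We claim that the field $\mathcal E(x)=\nabla v(x)-\bar a^{-1}\nabla h_{g(x)}(x)$ satisfies
$$\mathbb E\sum_x|\mathcal E|_\omega^2(x)=o(\ln t).\tag{3.22}$$

Let $S_j=\omega^{-1}T^*\mathbf e_j$. By (3.12) this stationary field is in $\mathcal H$, and by stationarity $\langle F,S_j\rangle_{\mathcal H}=\mathsf s(F)_j$. Thus $\Pi_0S_j=0$ and $\langle S_j,\nabla h_\nu\rangle_{\mathcal H}=\nu_j$. As in (3.12),
$$\Big|G_g-\sum_jg_jS_j\Big|_\omega\lesssim\rho^{2d}\check g .$$
Replacing $G_g$ by $\sum_jg_jS_j$ therefore changes $\mathcal E$ by a field of bounded expected energy. After this replacement, Lemma 3.7 shows that the left side of (3.22) equals
$$\int\Big\|\sum_j\hat g_j(k)\big(\Pi_kS_j-\bar a^{-1}\nabla h_{\mathbf e_j}\big)\Big\|_{\mathcal H}^2dk.$$

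Since $g$ is a gradient, $\hat g(k)$ is a multiple of $\nu+O(|k|)$, where $\nu=k/|k|$. By (3.14), $\Pi_kS_j-\bar a^{-1}\nu_j\nabla h_\nu\to0$ as $k\to0$. So the integrand is $o(|\hat g(k)|^2)$ as $k\to0$, uniformly in $t$. On $\{|k|>\delta\}$ the integral is $O(\delta^{-2}\|\nabla g\|^2)$. In view of (3.5), this proves (3.22).

Now apply (3.17) to the difference of the pairs $(g,\nabla v)$ and $(g(x_e),\bar a^{-1}\nabla h_{g(x_e)})$, and use (3.18). For some tempered $W$,
$$\sum_e\mathbb E\big|Z-Z^e+\bar a^{-1}\Gamma_e(g(x_e))\big|^2\lesssim\|\check g\|^2+\mathbb E\sum W|\mathcal E|_\omega^2.$$
By Lemma 3.6 and Step 3, $\mathbb E\sum W^2|\mathcal E|_\omega^2\lesssim\ln t$. By (3.22) and the Cauchy–Schwarz inequality, the right side above is $o(\ln t)$.

In the Hoeffding decomposition $Z=\sum_SZ_S$, indexed by finite sets of edges, $\mathbb E[Z-Z^e|\mathcal F_e]$ is the sum of the terms with $\max S=e$. Hence
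$$\mathbb E[Z^2]=\sum_e\mathbb E\big[\mathbb E[Z-Z^e|\mathcal F_e]^2\big].$$
By (3.17), (3.18) and Step 3, $\Gamma_e(\zeta)$ has all moments. So
$$Q(\zeta)=\sum_i\mathbb E\big[\mathbb E[\Gamma_{(0,i)}(\zeta)|\mathcal F_{(0,i)}]^2\big]$$
is a finite quadratic form, and its trace is $\mathsf Q$. The lexicographic order is translation invariant. Using (3.5), we conclude that
$$\mathbb E[Z^2]=\bar a^{-2}\sum_xQ(g(x))+o(\ln t)=\frac{\mathsf Q}{8\pi\bar a^2}\ln t+o(\ln t).$$

*Step 6. Positivity of $\mathsf Q$.*

Exchanging $\omega_e$ and $\omega_e'$ changes the sign of $\Gamma=\Gamma_e(\xi)$. By (3.19), $\Gamma\ge0$ when $\omega_e>\omega_e'$. If $\mathsf Q=0$, then $\mathbb E[\Gamma|\omega_e]=0$, and so
$$\mathbb E[\Gamma\,(\arctan\omega_e-\arctan\omega_e')]=2\,\mathbb E[\Gamma\arctan\omega_e]=0.$$
The integrand on the left is nonnegative, so $\Gamma=0$ almost surely.

On $\{\omega_e>\omega_e'\}$, the equality $J(f)=0$ gives $\nabla h(e)=0$ and $\omega_e'\nabla h'(e)^2=0$. By the exchange symmetry, $\omega_e\nabla h(e)^2=0$ almost surely on $\{\omega_e\ne\omega_e'\}$. By (A1), this event has positive conditional probability given $\omega$. Hence $\omega_e\nabla h(e)^2=0$ almost surely, for every $e$. This contradicts $\bar a>0$, and the proof of the proposition is complete. ∎

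## 4. The random fluctuations

Gaussian bounds on the transition probabilities are not available under (A1)–(A3). We use instead the forward–backward martingale decomposition of Lyons and Zheng [LZ].

**Theorem 4.1.** *There is an absolute constant $c>0$ such that for all $n,t\ge1$ and $s>0$,*
$$\operatorname{Prob}\big[|\tilde A_n(t)-\sigma_t^2|\ge s\big]\le2\exp\big(-cn\min(s^2,s)\big).$$
*If $p\le K\,\mathbb E[p]$ almost surely, the same bound holds for $\hat A_n(t)$, with $c/K^2$ in place of $c$.*

*Proof.* The martingale $N_t=\xi\cdot Y(t)-\sum_{j<t}\mathfrak d(\omega(j))$ has increments in predictable intervals of length $2$. By Hoeffding's lemma, $\tilde{\mathbb E}_0[e^{\lambda N_t}]\le e^{\lambda^2t/2}$. Integrating in $\lambda$ against a Gaussian density gives $\tilde{\mathbb E}_0[e^{N_t^2/4t}]\le\sqrt2$.

By reversibility, $N_t^*=-\xi\cdot Y(t)-\sum_{j=1}^t\mathfrak d(\omega(j))$ has the same law as $N_t$. Moreover,
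$$2\,\xi\cdot Y(t)=N_t-N_t^*+\mathfrak d(\omega(0))-\mathfrak d(\omega(t)).$$
Since $|\mathfrak d|\le1$, we get $(\xi\cdot Y(t))^2\le N_t^2+(N_t^*)^2+2$. So $V=(\xi\cdot Y(t))^2/t$ satisfies
$$\tilde{\mathbb E}_0[e^{V/8}]\le e^{1/4}\sqrt2\le2 .$$
Bernstein's inequality gives the first claim.

For the second claim, let $\lambda=p/(K\mathbb E[p])\le1$. By convexity, $e^{\lambda V/8}-1\le\lambda(e^{V/8}-1)$. When $\omega\sim\mathbb P$, the right side has expectation at most $1/K\le1$. Bernstein's inequality therefore applies to $\lambda V$. ∎

Taking $s=\varepsilon/t$ and using Theorem 3.1 proves Theorem 1.1.

## 5. Comments

*Growth of the corrector.* If $0$ and $x$ are in the same open cluster, then
$$\phi(x)-\phi(0)=f_0(x)-f_0(0)+I(0)\,\ell_g(\chi)$$
for any finitely supported unit flow $g$ from $0$ to $x$. Such a flow can be chosen with $\|g\|^2\lesssim\ln(2+|x|)$ if $d=2$, and with $\|g\|\lesssim1$ if $d\ge3$. Proposition 3.3 thus gives, for every $q<\infty$,
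$$\big\|(\phi(x)-\phi(0))\mathbf 1_{\{0\leftrightarrow x\}}\big\|_q\lesssim\begin{cases}\ln^{1/2}(2+|x|),&d=2,\\1,&d\ge3.\end{cases}$$
For the corrector $\phi$ in dimension $d\ge2$, this reduces the moment assumptions of [GQ] to (A3).

*The critical case.* Theorem 1.1 fails for Bernoulli conductances with parameter $p_c(2)=1/2$, for which $\sigma^2=0$. The standard one-arm lower bound and the Russo–Seymour–Welsh theorem show that, with probability at least $cn^{-1/2}$, the cluster of the origin has radius between $n$ and $3n$. On this event, the two-step chain has relaxation time $O(n^4)$. At time $t=2n^5$, the walk therefore occupies each even vertex of the cluster with probability at least $cn^{-2}$. At least $cn$ of these vertices are at distance $n/2$ or more from the origin. Hence $t\sigma_t^2\ge cn^{1/2}\ge c't^{1/10}$ along these times.

*What is not proved.* We obtain no rate for the term $o(1)$ in (1.1). Under (A1)–(A3) we expect such a rate to depend on the traps created by extreme conductances. We also do not prove the pointwise form of the long-time tail of [EMDB], which for $d\ge3$ concerns the next term in the expansion of $\sigma_t^2$.
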